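\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[CR maps from spheres into bounded symmetric domains]{The rigidity of CR maps from spheres into boundaries of bounded symmetric domains of non-tube type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an irreducible bounded symmetric domain of rank at least two and genus $n+1$. If $\Omega$ is not of tube type, we prove that every transversal CR map of class $C^2$ from a piece of the sphere in $\C^n$ into the smooth part of $\partial\Omega$ is equivalent to Mok's isometric embedding of $\B^n$. If $\Omega$ is of tube type and has rank at least three, we construct a rational proper map $\B^n\to\Omega$ which is not an isometry. Together with known results on Lie balls, this determines all $\Omega$ for which proper holomorphic maps from the ball of maximal dimension, of class $C^2$ near a boundary point, must be isometries.
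\end{abstract}
\maketitle

\section{Introduction}

This paper concerns CR maps from a sphere into the boundary of a bounded symmetric domain, when the two hypersurfaces have Levi forms of the same rank. If the target is a ball, the theorem of Poincar\'e and Alexander \cite{Al} says that a nonconstant such map is an automorphism. We ask what becomes of this theorem when the target has higher rank, so that its boundary is Levi-degenerate.

Let $\Omega$ be an irreducible bounded symmetric domain of rank $r\ge2$, and write its genus as $n+1$. Thus
\[
n=p+q-1,\quad 2m-3,\quad m,\quad m-1,\quad 11,\quad 17
\]
for $D^{\mathrm I}_{p,q}$, $D^{\mathrm{II}}_m$, $D^{\mathrm{III}}_m$, $D^{\mathrm{IV}}_m$, $D^{\mathrm V}$, $D^{\mathrm{VI}}$, respectively. The smooth part $\partial_1\Omega$ of the boundary has Levi rank $n-1$. In 2016, Mok \cite{Mok16} constructed a proper holomorphic embedding $\B^n\to\Omega$ which is an isometry of the Bergman metrics, and he showed that no larger ball admits such an isometry. Explicit formulas were given by Upmeier--Wang--Zhang \cite{UWZ} and Xiao--Yuan \cite{XY18}. Unless $\Omega$ is a Lie ball, every \emph{isometry} $\B^n\to\Omega$ is equivalent to Mok's embedding. This was proved by Yang in several cases, including the exceptional ones, and was recently completed by Ding--Yuan; see \cite{DY}. Here, as usual, two maps are \emph{equivalent} if they differ by automorphisms of the source and the target.

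Much less is known when the map is only assumed to be proper. Xiao--Yuan \cite{XY20} proved that a transversal $C^2$ CR map from $\partial\B^n$ to $\partial_1D^{\mathrm{IV}}_{n+1}$ extends to an isometry if $n\geq4$. Reiter--Son \cite{RS1,RS2} classified the maps for $n=2,3$ and found proper maps which are not isometries. Hien--Reiter--Son \cite{HRS} carried this classification over to positive signature. For the other classical domains there are regularity theorems, due to Xiao \cite{Xi} and Greilhuber--Lamel \cite{GL}, and there are examples of non-isometric proper maps from balls of smaller dimension \cite{XY18}. To our knowledge, the question whether properness forces isometry in the maximal dimension has been answered only for Lie balls. We answer it for all remaining domains.

Recall that the domains of rank $r\geq 2$ which are not of tube type are $D^{\mathrm I}_{p,q}$ with $2\le p<q$, $D^{\mathrm{II}}_m$ with $m\ge5$ odd, and $D^{\mathrm V}$. Our main result is the following.

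\begin{theorem}\label{thm:main}
Assume that $\Omega$ is not of tube type. Then every germ of a transversal CR map of class $C^2$ from $\partial\B^n$ into $\partial_1\Omega$ is equivalent to a germ of Mok's embedding.
\end{theorem}

The assumption on $\Omega$ cannot be dropped.

\begin{theorem}\label{thm:tube}
Assume that $\Omega$ is of tube type and that $r\ge3$. Then there is a rational proper holomorphic embedding $\B^n\to\Omega$ which is not an isometry, even up to a constant factor. It sends an open piece of the sphere transversally into $\partial_1\Omega$.
\end{theorem}

Call a proper holomorphic map from a ball \emph{regular} if it is of class $C^2$ up to some nonempty open piece of the sphere. Regular proper maps $\B^\nu\to\Omega$ exist only for $\nu\le n$; see Proposition~\ref{prop:hopf}.

\begin{corollary}\label{cor:main}
Let $\Omega$ be an irreducible bounded symmetric domain of rank at least two and genus $n+1$.
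\begin{enumerate}
\renewcommand{\labelenumi}{\Roman{enumi}.}
\item If $\Omega$ is not of tube type, then every regular proper holomorphic map $\B^n\to\Omega$ is equivalent to Mok's embedding.
\item All regular proper holomorphic maps $\B^n\to\Omega$ are isometries if and only if $\Omega$ is either not of tube type or a Lie ball of dimension at least five.
\end{enumerate}
\end{corollary}

\begin{remark}
In rank one the same dichotomy is classical: the disc is the only ball of tube type, and the only ball for which Alexander's theorem fails. Since isometries are proper and algebraic \cite{Mok12}, part I contains the non-tube case of the uniqueness theorem of Yang and Ding--Yuan, which we do not use. For tube type, Theorem~\ref{thm:tube} shows that their theorem does not extend to proper maps. We do not attempt to list all maps in that case.
\end{remark}

The proof follows the scheme of \cite{HRS}, which goes back to \cite{RS1,RS2}. One puts the map into a partial normal form in a rational model of the target, extracts a Gauss-type equation from the terms of bidegree $(2,2)$, and then recovers the map by reflection along two Segre sets. In \cite{HRS} the linear part $T$ of the Levi-null component of the map is removed by an automorphism. For our targets there are too few automorphisms for this, and the main work is to show that $T$ is nevertheless removable. We read the Gauss equation as defining a quadratic map from a projective space to a Euclidean space, and we study its fibres, using ideas of Wood \cite{Wo} and Yiu \cite{Yi}. For $D^{\mathrm I}_{2j,2j+1}$ a quaternionic Hopf map survives this analysis. We exclude it by moving the base point, in the spirit of Huang \cite{Hu}.

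Section~\ref{sec:nf} contains the model, the normal form and the Gauss equation. Section~\ref{sec:quad} treats the quadratic maps, and Section~\ref{sec:class} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:tube} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proper}.

\section{Normalization for Theorem \ref{thm:main}}\label{sec:nf}

\subsection{The model and its automorphisms}\label{ss:model}
We use the Jordan-theoretic description of $\Omega$ from Loos \cite{Lo}, with the conventions of \cite{UWZ}. So $\Omega$ is the unit ball of a Hermitian Jordan triple $V$. For matrices the product is $\{x,y,z\}=xy^*z+zy^*x$. The inner product is linear in its first argument, and minimal tripotents have length one.

Fix a minimal tripotent $e$, with Peirce decomposition $V=V_1\oplus V_0\oplus\C e$. Then $\dim V_1=n-1$, and $\Omega_0=\Omega\cap V_0$ is a bounded symmetric domain of rank $r-1$. We write points of $V$ as $x=(z,\zeta,w)$. For $u,v,z\in V_1$ and $\zeta\in V_0$, put
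\[
S(u,v)=\{u,e,v\}\in V_0,\qquad S(z)=S(z,z),\qquad C_\zeta u=\{e,u,\zeta\}\in V_1 .
\]
The map $S$ is symmetric bilinear and its values span $V_0$. The map $C_\zeta$ is antilinear, and $\ip{C_\zeta u}{v}=\ip{\zeta}{S(u,v)}$.

By \cite[\S10]{Lo}, a partial Cayley transform maps $\Omega$ onto the Siegel domain of the third kind
\[
\mathcal D=\{\zeta\in\Omega_0,\ \rho>0\},\qquad \rho=w+\bar w-\Re\ip{z}{(1+C_\zeta)^{-1}z}.
\]
The hypersurface $\mathcal X=\{\zeta\in\Omega_0,\ \rho=0\}$ is a model for the homogeneous hypersurface $\partial_1\Omega$. For a Lie ball it is, up to a linear change of coordinates, the signature zero model of \cite{HRS}. Expanding the inverse and polarizing, we get
\begin{equation}\label{e:rho}
\begin{aligned}
\rho(x,\bar x')={}&w+\bar w'-\ip{z}{z'}+\tfrac12\ip{\zeta}{S(z')}+\tfrac12\ip{S(z)}{\zeta'}\\
&-\ip{C_\zeta z'}{C_{\zeta'}z}+\cdots .
\end{aligned}
\end{equation}
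Each omitted term is quadratic in $(z,\bar z')$, has degree at least three in $(\zeta,\bar\zeta')$, and contains both $\zeta$ and $\bar\zeta'$. It also has degree at least two in $(\bar z',\bar\zeta')$.

The Lie algebra of $\Aut(\mathcal D)$ contains the following standard vector fields, where $v,c\in V_1$ and $\eta\in V_0$:
\begin{gather*}
X_{-2}=ie,\qquad X_{-1}^v=v+\{e,v,x\},\qquad X_0^\eta=\eta-\tfrac12\{x,\eta,x\},\\
X_1^c=\{c,e,x\}-\tfrac12\{x,c,x\},\qquad X_2=\tfrac i2\{x,e,x\}.
\end{gather*}
By the Peirce rules,
\[
X_{-1}^v=(v+C_\zeta v,\,0,\,\ip zv),\qquad X_2=i\left(wz,\,\tfrac12S(z),\,w^2\right),
\]
and the linear part of $X_1^c$ is $(wc,S(c,z),0)$. The first three families generate a group $\mathcal G$ which is transitive on $\mathcal X$. The stabilizer of $0$ in $\mathcal G$ is a connected group of linear automorphisms of the triple $V$ fixing $e$.

For the non-tube domains the data are as follows. In the last two cases $S$ is given up to a nonzero constant; for $D^{\mathrm V}$ see \cite{Ro}.
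\begin{enumerate}
\item[(I)] $\Omega=D^{\mathrm I}_{k+1,m+1}$ with $1\le k<m$. Here $V_1=A\oplus B$ with $A=\C^k$ and $B=\C^m$, and $V_0$ consists of the $m\times k$ matrices. For $a\in A$ and $b\in B$,
\[
S(a+b)=2ba^t,\qquad C_\zeta(a+b)=\zeta^t\bar b+\zeta\bar a .
\]
\item[(II)] $\Omega=D^{\mathrm{II}}_{m+2}$ with $m\ge3$ odd. Here $V_1=\C^m\oplus\C^m$, $V_0=\Lambda^2\C^m$, and $S(z)=x\wedge y$ for $z=(x,y)$.
\item[(V)] $\Omega=D^{\mathrm V}$. Here $V_1=\Lambda^2\C^5$, $V_0=\Lambda^4\C^5$, and $S(z)=z\wedge z$.
\end{enumerate}

We realize the ball as $\mathcal U=\{(z,w)\in V_1\times\C\mid w+\bar w>|z|^2\}$, with boundary $\mathcal H$. The linear map
\[
\ell(z,w)=(z,0,w)
\]
embeds $\mathcal U$ properly into $\mathcal D$.

\subsection{A partial normalization}
Let $H=(f,\phi,g)\colon(\mathcal H,0)\to(\mathcal X,0)$ be a transversal CR map of class $C^2$. We give $z$ weight one and $w$ weight two, and write $O(j)$ for terms of weight at least $j$.

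\begin{proposition}\label{prop:nf}
The map $H$ extends holomorphically to a neighborhood of $0$, and $g(z,0)=0$. After composition with an automorphism of the source,
\begin{equation}\label{e:nf}
\begin{cases}
f=z+\tfrac12T^*S(z)+O(3),\\
\phi=Tz+\phi_2(z,z)+\lambda w+O(3),\\
g=w+O(4).
\end{cases}
\end{equation}
Here $T\colon V_1\to V_0$ is linear, $\phi_2$ is symmetric bilinear, and $\lambda\in V_0$.
\end{proposition}

\begin{proof}
Comparing Levi forms shows that $g_w(0)$ is real and $|df_0(u)|^2=g_w(0)|u|^2$ for $u\in T^{1,0}_0\mathcal H=V_1$. By transversality $g_w(0)>0$, so $df_0$ is a positive multiple of a unitary map of $V_1$.

By \eqref{e:rho}, the gradient $\rho_x(0,\bar x')$ has components $-\bar z'$, $\frac12\overline{S(z')}$ and $1$. Since the values of $S$ span $V_0$, the derivatives of order at most two of $\rho_x(H,\bar H)$ along CR vector fields span $V^*$ at the origin. Thus $H$ is $2$-nondegenerate. It also extends holomorphically to one side of $\mathcal H$, by Lewy's theorem. Lamel's reflection principle \cite{La} states that a $k$-nondegenerate $C^k$ CR map between real-analytic generic submanifolds which extends to a wedge extends to a full neighborhood. So $H$ is holomorphic near $0$, and it satisfies the mapping equation
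\begin{equation}\label{e:map}
\rho\bigl(H(z,w),\overline{H(z',w')}\bigr)=0\qquad\text{whenever } w+\bar w'=\ip z{z'} .
\end{equation}
Taking $(z',w')=0$ gives $g(z,0)=0$.

Using the stability group of $\mathcal H$, we arrange $f_z(0)=\mathrm{id}$, $f_w(0)=0$ and $g_w(0)=1$. Write $f=z+f_2(z)+O(3)$ and $g=w+wg_1(z)+O(4)$. On $\mathcal H$, the terms of weight three give
\[
2\Re\bigl(wg_1(z)\bigr)-2\Re\ip{f_2(z)}z+\Re\ip{S(z)}{Tz}=0 .
\]
Varying the imaginary part of $w$ gives $g_1=0$, and then $f_2=\frac12T^*S$.
\end{proof}

The graph of $T$ is the subspace $dH(T_0^{1,0}\mathcal H)$ of $V_1\oplus V_0$, so $T$ does not depend on the normalization of the source. We call $T$ \emph{trivial} if $T=S(c,\cdot)$ for some $c\in V_1$. Such a $T$ is removed by the flow of $X_1^c$.

\subsection{The Gauss equation and the variation of $T$}
Put
\[
K(v,u)=2\phi_2(v,u)-TT^*S(v,u).
\]
This is symmetric and bilinear.

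\begin{proposition}\label{prop:gauss}
There is a Hermitian form $q$ on $V_1$ such that
\begin{equation}\label{e:gauss}
|C_{Tz}z|^2-\tfrac14|T^*S(z)|^2-\tfrac12\Re\ip{K(z,z)}{S(z)}=q(z)|z|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $w=\frac12|z|^2$ in the equation $\rho\circ H=0$ and collect the terms of bidegree $(2,2)$. Terms which contain $w$ are divisible by $|z|^2$. By \eqref{e:rho}, the sum of the others is
\[
-\tfrac14|T^*S(z)|^2+\Re\ip{\phi_2(z,z)}{S(z)}-|C_{Tz}z|^2 .
\]
Now substitute $\phi_2=\frac12K+\frac12TT^*S$.
\end{proof}

When $T=0$ and $\Omega$ is a Lie ball, \eqref{e:gauss} is the equation which determines the CR Ahlfors tensor and the geometric rank in \cite{HRS}.

For $p\in\mathcal H$ near $0$, choose $\gamma_p\in\mathcal G$ depending smoothly on $p$, with $\gamma_p(H(p))=0$ and $\gamma_0=\mathrm{id}$. Let $T^p$ be the linear map whose graph is $d(\gamma_p\circ H)(T^{1,0}_p\mathcal H)$. It is the map $T$ of the germ of $\gamma_p\circ H$ at $p$. Another choice of $\gamma_p$ changes $T^p$ by the stabilizer of $0$ in $\mathcal G$, which in case (I) acts through $U(A)\times U(B)$.

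\begin{proposition}\label{prop:var}
Let $v\in V_1$ and $p_\epsilon=(\epsilon v,\frac12\epsilon^2|v|^2)$ for real $\epsilon$. For a suitable choice of $\gamma_{p_\epsilon}$, the derivative $\dot T$ of $T^{p_\epsilon}$ at $\epsilon=0$ is
\begin{equation}\label{e:var}
\dot Tu=K(v,u)+\bigl[\ip uv\lambda+T(C_{Tu}v)\bigr].
\end{equation}
The first term is linear in $v$, and the bracket is antilinear in $v$.
\end{proposition}

\begin{proof}
The space $T^{1,0}_{p_\epsilon}\mathcal H$ consists of the vectors $(u,\epsilon\ip uv)$ with $u\in V_1$. Modulo $\epsilon^2$, the $z$- and $\zeta$-components of their images under $dH$ are
\[
u+\epsilon\,T^*S(v,u)\qquad\text{and}\qquad Tu+\epsilon\bigl(2\phi_2(v,u)+\ip uv\lambda\bigr).
\]
Since $H(p_\epsilon)=\epsilon(v,Tv,0)$ modulo $\epsilon^2$, we may take $\gamma_{p_\epsilon}=\exp(-\epsilon X_{-1}^v-\epsilon X_0^{Tv})$ modulo $\epsilon^2$. The field $X_0^{Tv}$ has no linear part. So $d\gamma_{p_\epsilon}$ subtracts $\epsilon\,C_{Tu}v$ from the first component and leaves the second unchanged, modulo $\epsilon^2$. Writing the result as a graph gives \eqref{e:var}.
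\end{proof}

\section{Hermitian quadratic maps}\label{sec:quad}

Let $E$ be a finite-dimensional complex vector space. Let $\sigma,q\ge0$ be Hermitian forms on $E$ with $\sigma\neq0$ and $\sigma+q$ positive definite. Let $Y$ be an $\R^l$-valued Hermitian form such that
\begin{equation}\label{e:Y}
|Y|^2=\sigma q .
\end{equation}
We write $Y(u,v)\in\C^l$ for the sesquilinear extension of $Y$, and a dot for the bilinear product on $\C^l$. Consider the map $h=Y/\sigma$ from $\PP(E)\setminus\PP(\ker\sigma)$ to $\R^l$.

Fix a value $c$ of $h$ and put $q_c=q-2c\cdot Y+|c|^2\sigma$. Then $|Y-c\sigma|^2=\sigma q_c$, so $q_c\geq0$. Since $q_c=q$ on $\ker\sigma$, the form $\sigma$ is definite on $W=\ker q_c$. Let $W'$ be the $\sigma$-orthogonal complement of $W$, and put
\[
s=\dim W,\qquad d=\dim W',\qquad R=\operatorname{span}_\R\{\Re Y(w,v)\mid w\in W,\ v\in W'\}.
\]
The next proposition is a Hermitian version of facts known for quadratic maps between spheres \cite{Wo,Yi}.

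\begin{proposition}\label{prop:fibre}
With these notations, the following hold.
\begin{enumerate}
\item[(a)] $h^{-1}(c)=\PP(W)$. If $0\ne w\in W$ and $u$ is $\sigma$-orthogonal to $w$, then the conditions $\Re Y(w,u)=0$, $Y(w,u)=0$ and $u\in W$ are equivalent. In particular, $dh$ has complex kernel and rank $2d$ at $[w]$.
\item[(b)] Give $W$ and $W'$ the metrics $\sigma$ and $q_c/2$. Then $Y$ embeds $W\otimes\overline{W'}$ isometrically into $\C^l$, so $sd\le l$. The dot product pulls back to an element $\Theta$ of $\Lambda^2W^*\otimes\Lambda^2\overline{W'}{}^*$. As a symmetric form, $\Theta$ has singular values at most $1$. If $\mu$ of them equal $1$, then $\dim R=2sd-\mu$.
\item[(c)] If $h$ is onto $\R^l$, then $R=\R^l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly $h^{-1}(c)=\PP(W)$. For $w\in W$ and $v\in W'$,
\begin{equation}\label{e:split}
(Y-c\sigma)(w+v)=2\Re Y(w,v)+(Y-c\sigma)(v).
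\end{equation}
The squared norm of this vector is $(\sigma(w)+\sigma(v))q_c(v)$. The terms quadratic in $w$ give $4|\Re Y(w,v)|^2=\sigma(w)q_c(v)$. Multiplying $w$ by unimodular constants, we find
\[
Y(w,v)\cdot Y(w,v)=0,\qquad 2|Y(w,v)|^2=\sigma(w)q_c(v).
\]
This proves (a). A Hermitian form on a tensor product is determined by its values on decomposable tensors, so the embedding in (b) is isometric. The form $\Theta$ vanishes on decomposable tensors, so it is skew in each factor. Let $I$ be the image of the embedding. The singular values of $\Theta$ are those of the orthogonal projection $I\to\bar I$. Hence $\mu=\dim(I\cap\bar I)$, while $R\otimes\C=I+\bar I$. This proves (b).

Suppose that a unit vector $\nu$ is orthogonal to $R$. Since $q_c$ is definite on $W'$, \eqref{e:split} gives $(Y-c\sigma)\cdot\nu\le Cq_c$ for some constant $C$. That is, $(h-c)\cdot\nu\le C|h-c|^2$. So $h$ omits $c+t\nu$ for small $t>0$, which proves (c).
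\end{proof}

\begin{proposition}\label{prop:quat}
Assume that $\sigma=|\cdot|^2$ is positive definite, that $\dim E=m$ and $l=2k$ with $k<m$, and that $h$ is not constant. Then $m=2j\ge4$ and $k=m-1$. Moreover, $E$ can be identified isometrically with the left quaternionic space $\HH\oplus\HH^{j-1}$ so that
\begin{equation}\label{e:hopfmap}
h(y_0,y)=x_0+\varrho\,\frac{(|y_0|^2-|y|^2)e_0+2L(\bar y_0y)}{|y_0|^2+|y|^2}.
\end{equation}
Here $x_0\in\R^l$, $\varrho>0$, $L\colon\HH^{j-1}\to\R^l$ is a real-linear isometry, and $e_0$ is a unit vector orthogonal to the image of $L$.
\end{proposition}

\begin{proof}
Choose $c$ with $s$ minimal. Then $h$ has constant rank $2d>0$ near $\PP(W)$. So the image of $dh$ is the same at all points of the connected fibre $\PP(W)$, and $\dim R=2d$. Since $sd\le\dim R$, we get $s\le2$.

A smooth map from a closed manifold to a Euclidean space of the same dimension has no regular value with exactly one preimage. If $s=1$, then $2d=2m-2\ge l$, and $c$ would be such a value. Hence $s=2$.

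For $b\in E\setminus\{0\}$, consider the equations $\ip bu=0$, $Y(b,u)=0$. They are linear in $\bar u$, with coefficients linear in $b$. On the Zariski open set where the solutions form a line, $b\mapsto\bar u$ is a morphism between projective spaces. By Proposition~\ref{prop:fibre}(a), this set contains the line $\PP(W)$, and the morphism has degree one on that line. It is therefore given by linear forms, so that $u=Jb$ with $J$ antilinear.

For generic $b$, the fibre through $b$ is spanned by $b$ and $Jb$. So $J^2$ is a nonzero scalar. Since $\ip b{Jb}=0$, we can scale $J$ to be antiunitary with $J^2=-1$. Also $Y(b,Jb)=0$ and $Y(Jb)=Y(b)$, first for generic $b$ and then for all $b$. Thus $m=2j\geq4$, the form $Y$ is invariant under unit quaternions, and $h$ factors through $\HH P^{j-1}$. This manifold has dimension $2m-4$, so the degree argument above excludes $l\le2m-4$. Hence $l=2m-2$.

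We claim that some fibre has $d=2$. This is clear if $j=2$, so let $j\ge3$. If every fibre had $s=2$, then $h$ would immerse $\HH P^{j-1}$ in codimension two. The normal bundle would be trivial, since $\HH P^{j-1}$ is $2$-connected. But the first Pontryagin class of $\HH P^{j-1}$ is $2j-4$ times a generator \cite[Problem 20-A]{MS}, which is not zero. So some fibre has $s\ge4$. For this fibre $s$ and $d$ are even, and $sd\le2(s+d-1)$, that is, $(s-2)(d-2)\le2$. Hence $d=2$.

For such a fibre, write $W'=\HH$ and $W=\HH^{j-1}$. By invariance and \eqref{e:split},
\[
(Y-c\sigma)(y_0,y)=|y_0|^2c'+L'(\bar y_0y),\qquad q_c=\kappa^2|y_0|^2,
\]
with $L'$ real-linear and $\kappa>0$. The identity $|Y-c\sigma|^2=\sigma q_c$ says that $|c'|=\kappa$, that $L'/\kappa$ is an isometry, and that $c'$ is orthogonal to its image. This gives \eqref{e:hopfmap} with $x_0=c+c'/2$ and $\varrho=\kappa/2$.
\end{proof}

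\begin{proposition}\label{prop:skew}
Let $m\ge3$ be odd, and let $x\mapsto\tau(x)$ be a linear map from $\C^m$ to the skew-symmetric $m\times m$ matrices. If $|\tau(x)\bar x|^2=q_0(x)|x|^2$ for a Hermitian form $q_0$, then $\tau(x)=cx^t-xc^t$ for some $c\in\C^m$.
\end{proposition}

\begin{proof}
On $E=\C\oplus\C^m$ put $Y(x_0,x)=\tau(x)\bar x+\bar x_0x$. Since $\tau(x)\bar x$ is orthogonal to $x$, \eqref{e:Y} holds with $\sigma=|x|^2$, $q=q_0(x)+|x_0|^2$ and $l=2m$.

The map $h$ extends to a map $\PP^m\to\C^m\cup\{\infty\}=S^{2m}$. The only preimage of $\infty$ is $[1:0]$. This is a regular point, because $h/|h|^2=Y/q$ equals $x$ to first order in the chart $x_0=1$. So $h$ has degree $\pm1$ and is onto. As $\PP^m$ is not homeomorphic to a sphere, some finite value $c$ has $s\ge2$. For this value, Proposition~\ref{prop:fibre} gives
\[
s+d=m+1,\qquad sd\le2m,\qquad \mu=2sd-2m .
\]

Suppose that $d\ge2$. Then $(s-2)(d-2)\le2$, and $s$ and $d$ have the same parity. So either one of them is $2$, or both are $3$.

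In the first case $\Theta$ is the tensor product of two skew forms. Nonzero singular values of a skew form come in pairs, so $4$ divides $\mu$. But $\mu=2m-4$ and $m$ is odd.

In the second case $m=5$ and $\mu=8$. In suitable orthonormal bases, the quadratic form $\Theta$ on $3\times3$ matrices is twice a combination of the three principal $2\times2$ minors, with coefficients $c_1,c_2,c_3\ge0$. Its singular values are the $c_i$, each twice, and those of the matrix
\[
\begin{pmatrix}0&c_3&c_2\\c_3&0&c_1\\c_2&c_1&0\end{pmatrix}.
\]
Now $\mu=8$ forces $c_1=c_2=c_3=1$. Then this matrix has the eigenvalue $2$, which is impossible.

Hence $d=1$. The hyperplane $W$ does not contain $(1,0)$, so it is a graph $x_0=\ip x{c'}$. Thus $\tau(x)\bar x+\ip{c'}x\,x=|x|^2c$ for all $x$, that is, $\tau(x)=cx^t-xc'^t$. Skew-symmetry gives $c'=c$.
\end{proof}

\section{The classification of CR maps from $\mathcal H$ to $\mathcal X$}\label{sec:class}

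Throughout this section $\Omega$ is not of tube type.

\subsection{The linear part}
The main step is the following.

\begin{proposition}\label{prop:T}
For every map of the form \eqref{e:nf} sending $\mathcal H$ into $\mathcal X$, the linear part $T$ is trivial.
\end{proposition}

We treat the three cases of Section~\ref{ss:model} in turn. On the cone $\{S(z)=0\}$, the Gauss equation \eqref{e:gauss} reads
\begin{equation}\label{e:cone}
|C_{Tz}z|^2=q(z)|z|^2 .
\end{equation}

\medskip
\textbf{Case 1:} $\Omega=D^{\mathrm V}$. Let $y\in\C^5$ be a unit vector, let $x\perp y$, and put $z=y\wedge x$. Up to a positive constant,
\[
|C_\zeta z|^2=\bigl(|\zeta|^2-|\zeta\wedge y|^2\bigr)|x|^2-|\zeta\wedge x|^2 .
\]
By \eqref{e:cone}, the polynomial $|T(y\wedge x)\wedge x|^2$ in $x\in y^\perp$ is divisible by $|x|^2$. It is the product of a holomorphic and an antiholomorphic polynomial, while $|x|^2$ is irreducible. So it vanishes. Adding multiples of $x$ to $y$, we get $T(y\wedge x)\wedge x=0$ for all $x$ and $y$. Hence the trilinear form $T(y\wedge x)\wedge x'$ is alternating. This means that $Tz=c\wedge z$ for some $c\in\Lambda^2\C^5$, so $T$ is trivial.

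\medskip
\textbf{Case 2:} $\Omega=D^{\mathrm{II}}_{m+2}$. Regard $\zeta\in V_0$ as a skew matrix. For $z=(x,0)$ and for $z=(0,x)$ we have $S(z)=0$, and $|C_\zeta z|$ is a constant multiple of $|\zeta\bar x|$. By \eqref{e:cone} and Proposition~\ref{prop:skew}, $T(x,y)=x\wedge c_2+c_1\wedge y$ for some $c_1,c_2\in\C^m$. So $T$ is trivial.

\medskip
\textbf{Case 3:} $\Omega=D^{\mathrm I}_{k+1,m+1}$ with $k<m$. Define sesquilinear maps
\[
\alpha(a,a')=(Ta)\,\bar a'\in B,\qquad \beta(b,b')=(Tb)^t\,\bar b'\in A,
\]
and operators $M_b$ on $A$ and $N_a$ on $B$ by
\[
\ip{M_ba}{a'}=\ip{\alpha(a,a')}b,\qquad \ip{N_ab}{b'}=\ip{\beta(b,b')}a .
\]
We call $\alpha$ \emph{scalar} if $\alpha(a,a')=\ip a{a'}c$ for a fixed vector $c$, and likewise for $\beta$. Then $T$ is trivial if and only if both $\alpha$ and $\beta$ are scalar. We write $\alpha^p,\beta^p$ for the maps obtained from $T^p$.

For $z=a+b$ we have
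\begin{align*}
C_{Tz}z&=\bigl(M_ba+\beta(b,b)\bigr)+\bigl(\alpha(a,a)+N_ab\bigr),\\
\tfrac12T^*S(z)&=M_b^*a+N_a^*b .
\end{align*}
Separating the terms of \eqref{e:gauss} by their degrees in $a,b,\bar a,\bar b$, we obtain
\begin{gather}
|\alpha(a,a)|^2=q(a)|a|^2,\qquad |\beta(b,b)|^2=q(b)|b|^2,\label{e:G1}\\
\tfrac12\ip{K(b,b)^t\bar b}a=\ip{\beta(b,b)}{M_ba}-q(b,a)|b|^2,\label{e:G2}\\
\begin{aligned}
|M_ba|^2-|M_b^*a|^2&+|N_ab|^2-|N_a^*b|^2\\
&=2\Re\ip{K(a,b)}{ba^t}+q(a)|b|^2+q(b)|a|^2 .
\end{aligned}\label{e:G3}
\end{gather}
By \eqref{e:G1}, Proposition~\ref{prop:fibre} applies to $\alpha$ and to $\beta$. Since $k<m$, Proposition~\ref{prop:quat} applies to $\beta$.

\begin{proposition}\label{prop:A}
If $\beta$ is not scalar, then $\alpha$ is scalar.
\end{proposition}

\begin{proof}
We use the notation of Proposition~\ref{prop:quat}, with $E=B$ and $\R^l=A$. Let $J$ be left multiplication by the quaternion unit $\mathbf j$. The function
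\[
x(b)=\beta(b,b)/|b|^2-x_0
\]
takes its values in the sphere of radius $\varrho$ in the real hyperplane $P=\R e_0\oplus L(\HH^{j-1})$ of $A$, and it covers this sphere.

\emph{Step 1: the variation of $\beta$.} Define a linear map $\theta\colon B\to A$ by $\ip{\theta(b)}a=q(b,a)$. Polarizing \eqref{e:G2} gives, for $v,u,u'\in B$,
\[
K(v,u)^t\bar u'=M_v^*\beta(u,u')+M_u^*\beta(v,u')-\ip u{u'}\theta(v)-\ip v{u'}\theta(u).
\]
By \eqref{e:var}, the variation of $\beta$ in the direction $v\in B$ is
\[
\dot\beta(u,u')=K(v,u)^t\bar u'+\ip uv\lambda^t\bar u'+M_{u'}\beta(u,v).
\]
Let $b$ be a unit vector whose fibre is $\HH b$; such vectors are dense. Put $u=Jb$ and take $v\perp\HH b$. Since $\beta(b,u)=\beta(u,b)=0$, we get
\begin{equation}\label{e:dotbeta}
\begin{aligned}
\dot\beta(b,u)&=M_u\beta(b,v)+M_b^*\beta(v,u),\\
\dot\beta(u,b)&=M_u^*\beta(v,b)+M_b\beta(u,v).
\end{aligned}
\end{equation}

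Consider the real-linear maps
\[
\Lambda_\epsilon\colon b^\perp\to A\oplus A,\qquad v'\mapsto\bigl(\beta^{p_\epsilon}(b,v'),\beta^{p_\epsilon}(v',b)\bigr).
\]
The kernel of $\Lambda_0$ is $\C u$. By Proposition~\ref{prop:quat}, applied at $p_\epsilon$, each $\Lambda_\epsilon$ has a complex line in its kernel. So the rank is constant for small $\epsilon$, and $\dot\Lambda u$ lies in the image of $\Lambda_0$.

This image is invariant under the map $(a,a')\mapsto(-ia,ia')$. When $v$ is replaced by $iv$, the pair of first terms in \eqref{e:dotbeta} is transformed by this map, and the pair of second terms by its negative. So each pair lies in the image. Thus there is $v'\perp b$ with
\begin{equation}\label{e:vprime}
M_u\beta(b,v)=\beta(b,v'),\qquad M_u^*\beta(v,b)=\beta(v',b).
\end{equation}

\emph{Step 2: a holomorphic function.} Put $\psi(b)=\ip{\alpha(x(b),x(b))}{Jb}$ on $B\setminus\{0\}$. For $b$ and $v$ as above, $x=x(b)$ and $t\in\C$,
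\[
x(b+tv)=x+t\beta(v,b)+\bar t\beta(b,v)+O(|t|^2).
\]
The same expansion holds for $v'$. Using \eqref{e:vprime}, we find at $t=0$ that
\begin{align*}
\partial_{\bar t}\,\psi(b+tv)&=\ip{M_u\beta(b,v)}x+\ip{M_ux}{\beta(v,b)}\\
&=\ip{\beta(b,v')}x+\ip x{\beta(v',b)}=\partial_{\bar t}\,|x(b+tv')|^2=0 .
\end{align*}
On $\HH b$ the function $x$ is constant, so $\psi$ is complex linear there. Hence $\bar\partial\psi=0$ on a dense set, and so everywhere. Being holomorphic and homogeneous of degree one, $\psi$ is linear, say $\psi(b)=\ip c{Jb}$.

Put $\alpha_0(a,a')=\alpha(a,a')-\varrho^{-2}\ip a{a'}c$. Since $x(Jb)=x(b)$, we have shown that
\begin{equation}\label{e:perp}
\alpha_0(x(b),x(b))\perp b\qquad\text{for all } b\ne0 .
\end{equation}

\emph{Step 3: $\alpha_0$ vanishes.} Let $0\neq y\in\HH^{j-1}$ and $t\in\R$. By \eqref{e:hopfmap}, the fibres of $x$ over the two opposite directions $\pm(te_0+Ly)$ together span $\HH\oplus\HH y$. The function $a\mapsto\alpha_0(a,a)$ is even. So \eqref{e:perp} gives
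\[
\alpha_0(te_0+Ly,\,te_0+Ly)\perp\HH\oplus\HH y .
\]
The coefficient of $t^2$ gives $\alpha_0(e_0,e_0)=0$. The coefficient of $t$ shows that
\[
Dy=\alpha_0(e_0,Ly)+\alpha_0(Ly,e_0)
\]
defines a real-linear endomorphism of $\HH^{j-1}$ with $Dy\perp\HH y$. Thus $D,\mathbf iD,\mathbf jD,\mathbf kD$ are all skew-adjoint, and so $D$ anticommutes with $\mathbf i$, $\mathbf j$ and $\mathbf k$. But an operator which anticommutes with $\mathbf i$ and $\mathbf j$ commutes with $\mathbf k$. Hence $D=0$.

It follows that the differential at $[e_0]$ of $\alpha_0(a,a)/|a|^2$ vanishes on a subspace of real codimension at most one. By Proposition~\ref{prop:fibre}(a) its rank is $2d$, so $d=0$. Therefore $\alpha_0=0$.
\end{proof}

\begin{proposition}\label{prop:normal}
The following hold.
\begin{enumerate}
\item[(a)] If $\beta^p$ is scalar for all $p$ near $0$, then $|M_ba|^2-|M_b^*a|^2=\chi(a)|b|^2$ for a Hermitian form $\chi$ on $A$.
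\item[(b)] If every $M_b$ is normal, then $\alpha$ is scalar.
\end{enumerate}
Both statements remain true when $(A,\alpha,M)$ and $(B,\beta,N)$ are interchanged.
\end{proposition}

\begin{proof}
In (a) we have $T^pb=b\,c_p^t$ with $c_p\in A$. Apply \eqref{e:var} with $v=a$ and $u=b$, and take the part linear in $a$. This gives $K(a,b)=b\,c(a)^t$ with $c(a)$ linear in $a$. Moreover $N_a$ is a multiple of the identity, and $q(b)$ is a multiple of $|b|^2$. So (a) follows from \eqref{e:G3}.

In (b), polarization gives $[M_b,M_{b'}^*]=0$ for all $b,b'$. So the $M_b$ are diagonal in a common orthonormal basis $a_1,\dots,a_k$. Then $\alpha(a_i,a_{i'})=0$ for $i\ne i'$. By Proposition~\ref{prop:fibre}(a), all the $a_i$ lie in one fibre, so $\alpha$ is scalar. Neither argument used $k<m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T} in Case 3]
Suppose that $\beta$ is not scalar. Then $\beta^p$ is not scalar for $p$ near $0$, so $\alpha^p$ is scalar by Proposition~\ref{prop:A}. By Proposition~\ref{prop:normal}(a),
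\[
|N_ab|^2-|N_a^*b|^2=\chi(b)|a|^2 .
\]
Let $\nu\ne0$ be a real normal to the hyperplane $P$. Then $\Re\ip{\beta(b,b)}\nu$ is a multiple of $|b|^2$. So $N_\nu+N_\nu^*$ is a multiple of the identity, and $N_\nu$ is normal. Taking $a=\nu$ gives $\chi=0$. Hence every $N_a$ is normal, and $\beta$ is scalar by Proposition~\ref{prop:normal}(b). This is a contradiction.

The same argument applies at every point, so $\beta^p$ is scalar for all $p$. Thus
\[
|M_ba|^2-|M_b^*a|^2=\chi(a)|b|^2 .
\]
Fix $a$. Since $\dim B>\dim A$, there are nonzero $b,b'$ with $M_ba=0$ and $M_{b'}^*a=0$. So $\chi(a)\le0$ and $\chi(a)\geq0$. Hence every $M_b$ is normal, and $\alpha$ is scalar.
\end{proof}

\subsection{The terms of weight two}

\begin{proposition}\label{prop:two}
The germ $H$ is equivalent to a map of the form \eqref{e:nf} with $T=0$, $\lambda=0$ and $\phi_2=0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:T}, we may compose with the flow of a field $X_1^c$ and normalize the source again, so that $T=0$. Proposition~\ref{prop:T} also shows that every $T^p$ of the new map is trivial. Trivial maps form a complex vector space. So by \eqref{e:var}, the maps
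\[
u\mapsto\phi_2(v,u)\qquad\text{and}\qquad u\mapsto\ip uv\lambda
\]
are trivial for every $v\in V_1$.

Write $\ip uv\lambda=S(c(v),u)$ with $c$ antilinear. If $\lambda\ne0$, then $c$ is injective, hence bijective, and all values of $S$ lie in $\C\lambda$. This is impossible, since $\dim V_0\ge2$. So $\lambda=0$.

Put $V_0(v)=S(v,V_1)$. By triviality and symmetry,
\begin{equation}\label{e:cap}
\phi_2(v,u)\in V_0(v)\cap V_0(u).
\end{equation}
The Gauss equation now reads $\Re\ip{\phi_2(z,z)}{S(z)}=-q(z)|z|^2$, so $q$ vanishes on the cone $\{S(z)=0\}$. We claim that $q=0$. In cases (II) and (V) the cone is irreducible and spans $V_1$, so this follows by polarization. In case (I), $q$ vanishes on $A$ and on $B$. For linearly independent $b,b'\in B$ we have $V_0(b)\cap V_0(b')=0$. So $\phi_2$ vanishes on $B\times B$, and \eqref{e:G2} gives $q(b,a)=0$. This proves the claim.

Regard $\phi_2$ and $S$ as linear maps on the symmetric square of $V_1$. Then $q=0$ means that $\phi_2^*S+S^*\phi_2=0$. As $S$ is onto, it follows that $\phi_2=\Gamma S$ for a skew-Hermitian operator $\Gamma$ on $V_0$. By \eqref{e:cap}, $\Gamma$ preserves every $V_0(v)$.

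Each nonzero decomposable element of $V_0$ spans the intersection of two such spaces. Indeed, in the three cases,
\begin{gather*}
V_0(a)\cap V_0(b)=\C\,ba^t,\qquad V_0((x,0))\cap V_0((y,0))=\C\,x\wedge y,\\
V_0(x_1\wedge x_2)\cap V_0(x_3\wedge x_4)=\C\,x_1\wedge x_2\wedge x_3\wedge x_4 .
\end{gather*}
So these elements are eigenvectors of $\Gamma$. They form a connected set which spans $V_0$. Hence $\Gamma$ is an imaginary scalar, and composing with the flow of $X_2$ removes $\phi_2$.
\end{proof}

\subsection{Reflection along the Segre sets}

\begin{proposition}\label{prop:segre}
If $H$ has the form \eqref{e:nf} with $T=0$, $\lambda=0$ and $\phi_2=0$, then $\phi\equiv0$.
\end{proposition}

\begin{proof}
We first note that for generic $z$, and all $\zeta\in V_0$,
\begin{equation}\label{e:span}
\ip\zeta{S(z')}=0\ \text{ for all } z'\perp z\quad\Longrightarrow\quad\zeta=0 .
\end{equation}
Indeed, a quadratic form which vanishes on a hyperplane has rank at most two. In cases (II) and (V), the form $\ip{S(\cdot)}\zeta$ has rank at least four when $\zeta\ne0$. In case (I) it has rank two only if $\zeta=ba^t$, and then it vanishes only on $a^\perp$ and $b^\perp$. So \eqref{e:span} holds for $z\notin A\cup B$.

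In \eqref{e:map}, put $w=0$ and $\bar w'=\ip z{z'}$, and expand in $\bar z'$ using \eqref{e:rho}. The linear terms give $\ip z{z'}=\ip{f(z,0)}{z'}$, so $f(z,0)=z$. Next restrict to $z'\perp z$. Then $w'=0$, $g(z',0)=0$ and $f(z',0)=z'$, and $\phi(z',0)$ vanishes to third order. The quadratic terms therefore give $\ip{\phi(z,0)}{S(z')}=0$. By \eqref{e:span},
\[
H(z,0)=(z,0,0).
\]

Now put $w'=0$ in \eqref{e:map}. We obtain
\[
g(z,w)-\ip{f(z,w)}{z'}+\tfrac12\ip{\phi(z,w)}{S(z')}=0\qquad\text{whenever }\ip z{z'}=w .
\]
Fix a generic $z$, and let $|w|$ be small compared with $|z|$. The left side is a polynomial in $\bar z'$ which vanishes on an open piece of an affine hyperplane parallel to $z^\perp$. So its quadratic part vanishes on $z^\perp$, and $\phi(z,w)=0$ by \eqref{e:span}. Thus $\phi$ vanishes on an open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:nf}, \ref{prop:two} and \ref{prop:segre}, the germ is equivalent to a map $(f,0,g)$. Then $(f,g)$ is a local automorphism of $\mathcal H$. By the Poincar\'e--Alexander theorem \cite{Al}, it is an automorphism of $\mathcal U$. So every germ is equivalent to the germ of $\ell$ at the origin. Mok's embedding is rational and proper \cite{Mok16,UWZ}, so by Proposition~\ref{prop:hopf} below this applies to one of its germs. Hence $\ell$ is equivalent to Mok's embedding.
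\end{proof}

\section{On proper holomorphic maps from $\B^n$ to $\Omega$}\label{sec:proper}

\subsection{Boundary values}
The next proposition holds for every irreducible $\Omega$, and its proof is independent of Section~\ref{sec:class}.

\begin{proposition}\label{prop:hopf}
Let $F\colon\B^\nu\to\Omega$ be a regular proper holomorphic map. Then $\nu\le n$. If $\nu=n$, then $F$ maps some open piece of the sphere transversally into $\partial_1\Omega$.
\end{proposition}

\begin{proof}
The boundary of $\Omega$ is the union of orbits $\partial_1\Omega,\dots,\partial_r\Omega$, where $\partial_j\Omega$ contains the tripotents of rank $j$. Each orbit lies in the closure of the preceding one. Let $j$ be the smallest index such that $\partial_j\Omega$ contains a value $F(p)$, with $p$ in the piece of the sphere where $F$ is $C^2$. Then $F$ maps a neighborhood of $p$ in the sphere into $\partial_j\Omega$.

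Let $\varepsilon=e+e_2+\dots+e_j$ be a sum of orthogonal minimal tripotents. Write $x=x_2+x_1+x_0$ for its Peirce decomposition. We apply an automorphism and the partial Cayley transform of $\varepsilon$ \cite[\S10]{Lo}, so that $F(p)=0$. In these coordinates, $x_2+x_2^*-\Phi(x)$ lies in the symmetric cone of $V_2(\varepsilon)$ for $x$ in the domain, and it vanishes on $\partial_j\Omega$ near $0$. Here $\Phi$ takes values in the closed cone, and $\Phi(x)=\{x_1,x_1,\varepsilon\}$ up to terms of order three.

The function $g=\ip{F}e$ has positive real part on the ball and vanishes at $p$. By Hopf's lemma, its normal derivative at $p$ is not zero. Let $\pi$ be the orthogonal projection onto $V_1(\varepsilon)\cap V_1(e)$. Since $\ip{\{x_1,x_1,\varepsilon\}}e=|\pi x_1|^2$, comparison of Levi forms at $p$ gives
\[
|\pi\,dF_p(u)|^2=c|u|^2\quad\text{for } u\in T^{1,0}_p\partial\B^\nu,\qquad\text{with } c>0 .
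\]
Therefore $\nu-1\le\dim(V_1(\varepsilon)\cap V_1(e))\le n-1$. If $j\ge2$, the last inequality is strict, because the nonzero joint Peirce space of $e$ and $e_2$ lies in $V_1(e)\cap V_2(\varepsilon)$. So $\nu=n$ forces $j=1$, and then $F$ is transversal at $p$.
\end{proof}

\subsection{Domains of tube type}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
Let $e'$ be a maximal tripotent of $V_0$. Since $\Omega$ is of tube type, $V=V_2(e+e')$. So $C_{e'}$ is an antilinear isometric involution of $V_1$, being the restriction of the involution of the Jordan algebra $V$. Put $s(z)=\ip{S(z)}{e'}=\ip z{C_{e'}z}$, so that $|s(z)|\le|z|^2$. For $|t|<1$,
\begin{equation}\label{e:slice}
(1-|t|^2)\,\rho(z,te',w)=(1-|t|^2)(w+\bar w)-|z|^2+\Re\bigl(\bar t\,s(z)\bigr).
\end{equation}
The right side defines the model of the Lie ball of dimension $n+1$. We compose this slice with an isometry into the Lie ball along which $t$ is not constant. Explicitly, let
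\[
F(z,w)=\left(\frac z{1+iw},\ t(z,w)\,e',\ \frac w{1+iw}\right),\qquad t(z,w)=-\frac{i\,s(z)}{2(1+iw)} .
\]
On $\mathcal U$ we have $|s(z)|\leq|z|^2<2\Re w\le2|1+iw|$, so $|t|<1$. Substitution into \eqref{e:slice} gives
\begin{equation}\label{e:tubeid}
(1-|t|^2)\,\rho\circ F=\frac{w+\bar w-|z|^2}{|1+iw|^2}.
\end{equation}
Hence $F$ maps $\mathcal U$ into $\mathcal D$, and near the origin it maps $\mathcal H$ transversally into $\mathcal X$.

Let $(Z,W)$ be the first and last components of $F$. Then $(z,w)=(Z,W)/(1-iW)$, and $1-iW\ne0$ on $\mathcal D$ because $\Re W>0$ there. So if $F(p_j)$ converges in $\mathcal D$, then $p_j$ converges, and the limit lies in $\mathcal U$ by \eqref{e:tubeid}. Thus $F$ is a proper embedding.

Let $\Delta_0$ be the generic norm of $\Omega_0$. The Bergman kernel of $\mathcal D$ is a constant multiple of $(\Delta_0(\zeta)\rho)^{-(n+1)}$. To see this, note that the flows of the fields $X_{-1}^v$ have Jacobian one, preserve $\zeta$ and $\rho$, and move any point to $\{z=0\}$. On that set the formula follows from the Bergman kernel of $\Omega$, because the generic norm of $\Omega$ at $we+\zeta$ is $(1-|w|^2)\Delta_0(\zeta)$.

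Now $\Delta_0(te')=(1-|t|^2)^{r-1}$. By \eqref{e:tubeid}, the Bergman forms satisfy
\[
F^*\omega_{\mathcal D}=\omega_{\mathcal U}-(n+1)(r-2)\,i\partial\bar\partial\log(1-|t|^2).
\]
For $r\ge3$ the last term has rank one wherever $dt\neq0$. Since $n\ge2$, it is not a multiple of $\omega_{\mathcal U}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $F\colon\B^n\to\Omega$ be regular and proper. By Proposition~\ref{prop:hopf}, it restricts to a transversal CR map into $\partial_1\Omega$ on some open piece of the sphere.

If $\Omega$ is not of tube type, Theorem~\ref{thm:main} shows that $F$ agrees with a map equivalent to Mok's embedding on an open piece of the sphere. The two maps then agree on the ball. This proves I.

If $\Omega$ is of tube type, then either $r\ge3$ or $\Omega$ is the Lie ball $D^{\mathrm{IV}}_{n+1}$. In the first case Theorem~\ref{thm:tube} gives a regular proper map which is not an isometry. For the Lie ball with $n\ge4$, the map $F$ is an isometry by \cite[Proposition 1.2]{XY20}. For $n=2$ and $n=3$, polynomial proper maps which are not isometries are given in \cite{RS1} and \cite{RS2}. This proves II.
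\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} H. Alexander, \emph{Holomorphic mappings from the ball and polydisc}, Math. Ann. 209 (1974), 249--256.

\bibitem{DY} C. Ding and Y. Yuan, \emph{On Mok's uniqueness problem of holomorphic isometries from complex unit balls of maximal dimension into classical domains}, arXiv:2610.15637.

\bibitem{GL} J. Greilhuber and B. Lamel, \emph{Regularity of CR maps into uniformly pseudoconvex hypersurfaces and applications to proper holomorphic maps}, arXiv:2302.14016.

\bibitem{HRS} N. G. Hien, M. Reiter and D. N. Son, \emph{The classification of CR maps from hyperquadrics into tubes over null cones of symmetric forms}, arXiv:2510.13252.

\bibitem{Hu} X. Huang, \emph{On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions}, J. Differential Geom. 51 (1999), 13--33.

\bibitem{La} B. Lamel, \emph{A reflection principle for real-analytic submanifolds of complex spaces}, J. Geom. Anal. 11 (2001).

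\bibitem{Lo} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine, 1977.

\bibitem{MS} J. Milnor and J. Stasheff, \emph{Characteristic classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{Mok12} N. Mok, \emph{Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. 14 (2012), 1617--1656.

\bibitem{Mok16} N. Mok, \emph{Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains}, Proc. Amer. Math. Soc. 144 (2016), 4515--4525.

\bibitem{RS1} M. Reiter and D. N. Son, \emph{On CR maps from the sphere into the tube over the future light cone}, arXiv:2106.07002.

\bibitem{RS2} M. Reiter and D. N. Son, \emph{On CR maps from the sphere into the tube over the future light cone II: Higher dimensions}, arXiv:2406.16428.

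\bibitem{Ro} G. Roos, \emph{Exceptional symmetric domains}, in: Symmetries in complex analysis, Contemp. Math. 468, Amer. Math. Soc., 2008.

\bibitem{UWZ} H. Upmeier, K. Wang and G. Zhang, \emph{Holomorphic isometries from the unit ball into symmetric domains}, Int. Math. Res. Not. (2019); arXiv:1603.03639.

\bibitem{Wo} R. Wood, \emph{Polynomial maps from spheres to spheres}, Invent. Math. 5 (1968), 163--168.

\bibitem{Xi} M. Xiao, \emph{Regularity of mappings into classical domains}, Math. Ann. 378 (2020).

\bibitem{XY18} M. Xiao and Y. Yuan, \emph{Complexity of holomorphic maps from the complex unit ball to classical domains}, Asian J. Math. 22 (2018); arXiv:1609.07523.

\bibitem{XY20} M. Xiao and Y. Yuan, \emph{Holomorphic maps from the complex unit ball to Type IV classical domains}, J. Math. Pures Appl. 133 (2020); arXiv:1606.04806 (the numbering we cite).

\bibitem{Yi} P. Yiu, \emph{Quadratic forms between spheres and the non-existence of sums of squares formulae}, Math. Proc. Cambridge Philos. Soc. 100 (1986), 493--504.

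\end{thebibliography}
\end{document}
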